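\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bG}{\mathbf{G}}

\begin{document}

\title{MIMO Interference Networks with No CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the degrees of freedom (DoF) region of the $K$-user MIMO interference channel whose transmitters do not know the fading realizations, for every $K$ and all numbers of antennas. This region was previously known for two users and for special antenna configurations. Our result covers every fully connected single-hop network in which each message is available at some set of transmit antennas and is requested by some set of receivers, so X networks, cognitive networks and multicast are included. The DoF region is the convex hull of an explicit family of polymatroids, and time-sharing with receive zero-forcing achieves it. Under Rayleigh fading, this scheme is within a constant number of bits of the capacity region at every power $P$. Under any non-degenerate fading law, it is within $O(\log\log P)$ bits.

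The outer-bound is obtained in three steps. A Correlation Lemma contracts all receivers to one chain of nested random subspaces. The second differences of the entropies along this chain then assign a time-sharing schedule to an arbitrary code. Finally, a Conditional Entropy Leakage Lemma for subspaces shows that the code cannot do better than its own schedule.
\end{abstract}

\section{Introduction}
\label{Sec:Intro}

The $K$-user multiple-input multiple-output (MIMO) interference channel is the basic model for multi-antenna links that share a band. When channel state information at the transmitters (CSIT) is perfect, interference alignment makes its degrees of freedom (DoF) grow linearly in $K$~\cite{CJ}. This paper concerns the opposite case, where the transmitters know only the law of the fading. At time $t$, receiver $k$ observes
\begin{equation}
\label{eq:channel}
Y_k[t]=\bH_k[t]X[t]+Z_k[t],\qquad k=1,\ldots,K,
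\end{equation}
where $X[t]$ collects the inputs of all transmit antennas in the network.

There are two reasons to study this case. First, it describes networks in which the fading is too fast to be fed back. Second, it is the baseline for every form of feedback: the value of CSIT in a network is known only once the performance without CSIT is known.

For the broadcast channel, time-division attains the DoF region~\cite{JG,HJSV,VV1}. The two-user interference channel was solved for most antenna numbers in~\cite{HJSV,VV1}. The remaining cases were settled by Zhu and Guo~\cite{ZG}, and a second proof, which also treats the two-user cognitive channel, was given by Vaze and Varanasi~\cite{VV2}. For $K\ge3$, the DoF regions of interference, X and cognitive networks were found in~\cite{VV1} for certain classes of antenna configurations, such as those with equal numbers of antennas at all transmitters and at all receivers. Aligned image sets~\cite{DJ1,DJ2} later made it possible to handle general fading densities, and gave the generalized DoF of the symmetric $K$-user MIMO interference channel~\cite{DJ3}. To the best of our knowledge, the region for $K\geq 3$ and arbitrary antenna numbers has remained open. It cannot be assembled from the broadcast and two-user bounds, as an example in Section~\ref{Sec:Main} shows.

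Here we find this region, and we do so for arbitrary message sets. In the optimal scheme, the network switches among modes $j=1,2,\ldots$. In mode $j$, at most $j$ streams are on the air, and they serve only receivers with at least $j$ antennas. For Rayleigh fading we prove more than a DoF statement: the scheme is within a gap of the capacity region that depends on the antenna numbers alone.

Our converse follows the plan that Vahid, Maddah-Ali, Avestimehr and Zhu~\cite{VMAZ} used for the binary fading interference channel. They couple the links, keeping the marginal law at each receiver fixed, to obtain a contracted channel. They then apply an entropy leakage inequality conditioned on part of the received signal. We carry out both steps with random subspaces in place of erasure patterns. The reduction of a MIMO link to a random subspace, and the projection that removes one transmitter, come from the two-user analyses~\cite{ZG,VV2}. Two ingredients are new. One is a reflection coupling, which bounds the entropy lost by nulling one transmit antenna even if the inputs of the antennas are dependent. The other is a single schedule, extracted from the code, against which all subsets of messages can be bounded at once.

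Section~\ref{Sec:Problem} gives the model and Section~\ref{Sec:Main} states the results. The outer-bound is proved in Section~\ref{Sec:Converse} and the inner-bound in Section~\ref{Sec:Ach}. Section~\ref{Sec:Conclusion} closes with open questions.

\section{Problem Setting}
\label{Sec:Problem}

The network has $M$ transmit antennas in total and $K$ receivers. Receiver ${\sf Rx}_k$ has $N_k$ antennas, and we put
\begin{equation}
Q=\max\{M,N_1,\ldots,N_K\}.
\end{equation}
In \eqref{eq:channel}, $X[t]\in\CC^M$, $\bH_k[t]\in\CC^{N_k\times M}$ and $Z_k[t]\sim\mathcal{CN}(0,I)$. The fading and the noise are i.i.d.\ over time. They are independent of each other and of the messages. Receiver $k$ knows $\bH_k^n$, and the transmitters know only the laws. By \emph{Rayleigh fading} we mean that each $\bH_k[t]$ has i.i.d.\ $\mathcal{CN}(0,1)$ entries.

\begin{definition}
A random matrix is \emph{non-degenerate} if its entries have finite second moments and each entry, conditioned on all the others, has a density on $\CC$ bounded by a constant $B$.
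\end{definition}

All fading matrices are assumed to be non-degenerate. This allows unequal fixed path losses, independent entries with any bounded densities of finite variance, and Rician fading with a non-singular covariance.

There is a finite set $\cM$ of independent messages. Message $W_m$ is uniform over $\lceil 2^{nR_m}\rceil$ values. It is available at a nonempty set $\cA_m$ of transmit antennas and is requested by a nonempty set $\mathcal{K}_m$ of receivers. The input of antenna $a$ is
\begin{equation}
\label{eq:enc}
X_a^n=f_a\big((W_m: a\in\cA_m)\big),\quad \frac1n\sum_{t=1}^n\E|X_a[t]|^2\le P.
\end{equation}
Receiver $k$ estimates the messages it requests from $(Y_k^n,\bH_k^n)$. A rate tuple is achievable if all error probabilities can be made to vanish as $n\to\infty$, and $\cC(P)$ is the closure of the set of achievable tuples. The DoF region is the set of limits of $R(P)/\log P$ as $P\to\infty$, with $R(P)\in\cC(P)$.

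In the interference channel, there is one message for each receiver, and the sets $\cA_k$ are disjoint with sizes $M_k$. In an X network, there is one message for each transmitter-receiver pair. Overlapping sets $\cA_m$ describe cognition and transmitter cooperation.

Logarithms are to base two, and $x^+=\max\{x,0\}$. For $\cS\subseteq\cM$, we write $W_\cS=(W_m)_{m\in\cS}$, $R(\cS)=\sum_{m\in\cS}R_m$ and $\cA(\cS)=\bigcup_{m\in\cS}\cA_m$. The \emph{level} of message $m$ is
\begin{equation}
\ell_m=\min\Big\{M,\ \min_{k\in\mathcal{K}_m}N_k\Big\}.
\end{equation}
The set of messages in $\cS$ of level at least $j$ is denoted by $\cS_{\ge j}$. The sets $\cS_{=j}$, $\cS_{<j}$ and $\cS_{\le j}$ are defined in the same way.

\section{Main Results}
\label{Sec:Main}

We begin with the region that appears in both bounds.

\begin{definition}
For $j=1,\ldots,M$ and $\cS\subseteq\cM$, let
\begin{equation}
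r_j(\cS)=\min\big\{j,\ |\cA(\cS_{\ge j})|\big\}.
\end{equation}
Let $\cP_j=\{d\in\mathbb{R}_+^{\cM}: d(\cS)\le r_j(\cS)\text{ for all }\cS\}$, and let $\cD$ be the convex hull of $\cP_1\cup\cdots\cup\cP_M$.
\end{definition}

\begin{theorem}
\label{THM:Inner}
For every $P>0$,
\begin{equation}
\big(\log(1+P)-\beta\big)^+\,\cD\subseteq\cC(P).
\end{equation}
Here $\beta=1$ under Rayleigh fading, and $\beta=(\log(\pi QB))^++\log e$ in general.
\end{theorem}

The next theorem is the matching outer-bound.

\begin{theorem}
\label{THM:Outer}
For every $R\in\cC(P)$, there are $\tau_1,\ldots,\tau_M\ge0$ with $\sum_j\tau_j\le\log(1+P)$ such that
\begin{equation}
\label{eq:cuts}
R(\cS)\le\sum_{j=1}^M\tau_j\,r_j(\cS)+\Delta\quad\text{for all }\cS\subseteq\cM.
\end{equation}
Consequently,
\begin{equation}
\label{eq:member}
\big((R_m-\Delta)^+\big)_{m\in\cM}\in\log(1+P)\,\cD.
\end{equation}
The value of $\Delta$ is as follows.
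\begin{itemize}
\item Under Rayleigh fading, $\Delta=4M^2\log(2Q)$.
\item In general, $\Delta=4MK\log\log(4+P)+O(1)$, where the $O(1)$ term depends only on the antenna numbers and the fading laws.
\end{itemize}
\end{theorem}

Every coordinate of a point of $\cD$ is at most $M$. The two theorems therefore give the following.

\begin{corollary}
The DoF region is $\cD$. Under Rayleigh fading, the region of Theorem~\ref{THM:Inner} is within $4M^2\log(2Q)+M$ bits per message of $\cC(P)$, for every $P$.
\end{corollary}

For the interference channel, $\cP_j$ consists of the tuples with $d_k\le M_k$, $\sum_k d_k\le j$, and $d_k=0$ whenever $N_k<j$. This leads to a simple description.

\begin{corollary}
\label{cor:IC}
The DoF region of the $K$-user MIMO interference channel with no CSIT is the convex hull of
\begin{equation}
\Big\{d\ \Big|\ 0\le d_k\le M_k,\ \ \sum_{l=1}^K d_l\le N_k\text{ if }d_k>0\Big\}.
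\end{equation}
\end{corollary}

For $K=2$, this is the region of~\cite{ZG,VV2}. If every message is available at every antenna, $\cD$ is the time-division region of the broadcast channel~\cite{HJSV,VV1}. In any network, the sum DoF is $\max_j r_j(\cM)$. This is the largest $j$ such that at least $j$ transmit antennas have access to a message of level at least $j$.

As an example, take three users with $(M_k,N_k)$ equal to $(2,2)$, $(1,3)$ and $(4,4)$. By Corollary~\ref{cor:IC}, the DoF region is
\begin{equation}
\label{eq:example}
\{d\ge0\mid d_2\le1,\ \ 2d_1+2d_2+d_3\le4\}.
\end{equation}
The point $(\frac23,1,\frac43)$ violates \eqref{eq:example}. It nevertheless satisfies the broadcast bound $\frac{d_1}{2}+\frac{d_2}{3}+\frac{d_3}{4}\le1$ and the bounds of all two-user sub-channels. It also satisfies the two-user bounds obtained by merging two of the users, with their transmit antennas pooled and the larger of their receivers kept.

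The idea behind Theorem~\ref{THM:Outer} is the following. Suppose that a code sends $j$ independent Gaussian streams during a fraction $\alpha_j$ of the time. An observer with $i$ antennas then collects about $\sum_j\alpha_j\min\{i,j\}\log P$ bits per channel use. The negative second differences of this function of $i$ are the numbers $\alpha_j\log P$. An arbitrary code has no streams to count, but the information collected by $i$ antennas is still concave in $i$. We define $\tau_j$ through its second differences, and we prove that the rates obey the same constraints as if the code had followed this schedule.

\section{Converse}
\label{Sec:Converse}

Fix a sequence of codes of rate $R$ with vanishing error probabilities. Throughout, $\epsilon_n$ denotes a quantity that tends to zero as $n\to\infty$. We first prove two lemmas, and then we combine them to obtain Theorem~\ref{THM:Outer}.

\subsection{Key Lemmas}

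\subsubsection{Entropy Leakage Lemma}

Let $\tilde X[t]=X[t]+\tilde Z[t]$, where $\tilde Z[t]\sim\mathcal{CN}(0,I_M)$ is a new independent noise process. Let $V$ be a random subspace of $\CC^M$ of fixed dimension, and draw $V[1],\ldots,V[n]$ i.i.d.\ and independently of the messages and the noise. Denote by $Y_V[t]$ the projection of $\tilde X[t]$ onto $V[t]$, written in an orthonormal basis of $V[t]$. For $\cE\subseteq\cM$, define
\begin{align}
J_\cE(V)&=\tfrac1n I(X^n;Y_V^n\mid W_\cE,V^n)\nonumber\\
&=\tfrac1n h(Y_V^n\mid W_\cE,V^n)-\dim V\cdot\log(\pi e).
\end{align}
Since the inputs do not depend on the subspaces, $J_\cE(V)$ depends on $V$ only through its law. Hence we may couple different subspaces as we wish, and we may condition on all of them. If $U\subseteq V$, then $J_\cE(U)\le J_\cE(V)$.

Let $\Phi=(\phi_1,\ldots,\phi_M)$ be a Haar-distributed unitary matrix, and let $V_j$ be the span of $\phi_1,\ldots,\phi_j$. The chain $V_0\subset V_1\subset\cdots\subset V_M$ is our \emph{contracted channel}. For a set $\cA$ of transmit antennas, let
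\begin{equation}
V_j(\cA)=\{v\in V_j: v_a=0\text{ for all }a\in\cA\}.
\end{equation}
This subspace has dimension $(j-|\cA|)^+$ almost surely. The projection onto it does not involve the inputs of the antennas in $\cA$. We abbreviate
\begin{align}
J_\cE(j,\cA)&=J_\cE(V_j(\cA)),\\
T_\cE(j)&=J_\cE(j+1,\emptyset)-J_\cE(j,\emptyset),\quad 0\le j<M,
\end{align}
and we set $T_\cE(M)=0$ and $\kappa=\log(2M)$.

\begin{lemma}
\label{lem:leak}
[{\it Conditional Entropy Leakage Lemma}] For any code and any $\cE\subseteq\cM$, the following statements hold.
\begin{enumerate}
\item[(i)] $T_\cE(0)\ge T_\cE(1)\ge\cdots\ge T_\cE(M)=0$.
\item[(ii)] If $|\cA|\le j<M$, then
\begin{equation}
J_\cE(j+1,\cA)-J_\cE(j,\cA)\ge T_\cE(j)-|\cA|\kappa.
\end{equation}
\item[(iii)] If $\cB\subseteq\cA$ and $0\le j\le M$, then
\begin{equation}
J_\cE(j,\cB)-J_\cE(j,\cA)\ge\delta\,\big(T_\cE(j)-M\kappa\big),
\end{equation}
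where $\delta=\min\{j,|\cA|\}-\min\{j,|\cB|\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the subscript $\cE$. Let $U$ and $U'$ be almost surely distinct random hyperplanes of a random subspace $U^+$, and let $w,w'\in U^+$ be their unit normals. Put $\sigma=1-|w^\dagger w'|^2$. We first show that
\begin{equation}
\label{eq:exchange}
J(U^+)-J(U)\le J(U')-J(U\cap U')+\E\log\tfrac1\sigma.
\end{equation}
Let $u$ be a unit vector of $U'$ orthogonal to $U\cap U'$. Then $u,w'$ is an orthonormal basis of a plane that contains $w$, so $|u^\dagger w|^2=\sigma$. With $W_\cE$ and all subspaces in the conditioning, we have
\begin{align}
&n\big[J(U^+)-J(U)+\log(\pi e)\big]\nonumber\\
&\quad\overset{(a)}=h\big((w^\dagger\tilde X)^n\mid Y_U^n\big)\nonumber\\
&\quad\overset{(b)}=h\big((u^\dagger\tilde X)^n\mid Y_U^n\big)+n\E\log\tfrac1\sigma\nonumber\\
&\quad\overset{(c)}\le h\big((u^\dagger\tilde X)^n\mid Y_{U\cap U'}^n\big)+n\E\log\tfrac1\sigma\nonumber\\
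&\quad\overset{(d)}=n\big[J(U')-J(U\cap U')+\log(\pi e)+\E\log\tfrac1\sigma\big],
\end{align}
where $(a)$ and $(d)$ are the chain rule; $(b)$ holds because $u^\dagger\tilde X$ equals $(u^\dagger w)\,w^\dagger\tilde X$ plus a function of $Y_U$; and $(c)$ holds because $Y_{U\cap U'}$ is a function of $Y_U$. This proves \eqref{eq:exchange}.

For (i), let $1\le j<M$ and take $U^+=V_{j+1}$, $U=V_j$ and $U'=V_{j-1}+\CC\phi_{j+1}$. Then $\sigma=1$, and $U'$ has the law of $V_j$. So \eqref{eq:exchange} reads $T(j)\le T(j-1)$. Also $T(M-1)\ge0$ by monotonicity.

For (ii) and (iii), fix a set $\mathcal F$ of antennas with $|\mathcal F|<j<M$ and an antenna $a\notin\mathcal F$. Take
\[
U^+=V_{j+1}(\mathcal F),\qquad U=V_j(\mathcal F),\qquad i=j-|\mathcal F|\ge1.
\]
The law of $(U,U^+)$ is invariant under all unitary maps of the coordinates outside $\mathcal F$. Hence, given $U^+$, the subspace $U$ is a uniformly distributed hyperplane of $U^+$. Let $v$ be the normalized projection onto $U^+$ of the $a$th coordinate vector. The variable $b=|v^\dagger w|^2$ has the $\mathrm{Beta}(1,i)$ law, so
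\begin{equation}
\label{eq:beta}
\E\ln\frac{1}{1-b}=\frac1i,\qquad \E\ln\frac1b=\sum_{s=1}^i\frac1s\le1+\ln i.
\end{equation}
We apply \eqref{eq:exchange} with two choices of $U'$.

First let $w'=v$. Then $U'=V_{j+1}(\mathcal F\cup\{a\})$, $U\cap U'=V_j(\mathcal F\cup\{a\})$ and $\sigma=1-b$. By \eqref{eq:beta}, $\E\log\frac1\sigma\le\log e\le\kappa$, since $M\ge2$ here. Therefore
\begin{align}
\label{eq:first}
&J(j+1,\mathcal F)-J(j,\mathcal F)\nonumber\\
&\quad\le J(j+1,\mathcal F\cup\{a\})-J(j,\mathcal F\cup\{a\})+\kappa.
\end{align}
Adding the antennas of $\cA$ one at a time, starting from $\mathcal F=\emptyset$, gives (ii).

Next let $w'=w-2(v^\dagger w)v$. Then $U'$ is the image of $U$ under a reflection determined by $U^+$, so $U'$ has the same law as $U$. The vectors $w,w'$ span the same plane as $w,v$, so $U\cap U'=V_j(\mathcal F\cup\{a\})$ again. This time $\sigma=1-(1-2b)^2=4b(1-b)$, and \eqref{eq:beta} gives $\E\log\frac1\sigma\le\log i+2\log e-2\le\kappa$. Therefore
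\begin{align}
\label{eq:second}
&J(j,\mathcal F)-J(j,\mathcal F\cup\{a\})\nonumber\\
&\quad\overset{(a)}\ge J(j+1,\mathcal F)-J(j,\mathcal F)-\kappa\overset{(b)}\ge T(j)-M\kappa,
\end{align}
where $(a)$ is \eqref{eq:exchange}; and $(b)$ follows from (ii) and $|\mathcal F|+1\le M$.

Now pass from $\cB$ to $\cA$ by adding one antenna at a time. Exactly $\delta$ of the steps start from a set with fewer than $j$ antennas, and \eqref{eq:second} applies to each of them. In the other steps, both subspaces are zero. This proves (iii) for $j<M$. For $j=M$, it follows from monotonicity, because $T(M)=0$.
\end{proof}

\begin{remark}
Part (i) is the concavity in the number of receive antennas that underlies the broadcast bound~\cite{HJSV,VV1}. Part (iii) says that each dimension given up to null a transmit antenna costs, up to a constant, at least as much information as one more receive antenna would bring. No independence between the antenna inputs was used.
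\end{remark}

\subsubsection{Correlation Lemma}

The error probability of a receiver depends only on the law of its own channel, as observed by Sato~\cite{Sato}. This lets us move every decoding requirement onto the contracted channel. For laws other than Rayleigh, we also need the following comparison. It is a form of the aligned image sets bound of Davoodi and Jafar~\cite{DJ1,DJ2}, and the Appendix proves it in the form used here.

\begin{claim}
\label{claim:laws}
Let $\bG$ and $\bH$ be non-degenerate $N\times M$ matrices, drawn i.i.d.\ over time, and let $Y_\bG$ and $Y_\bH$ be the corresponding outputs of \eqref{eq:channel}. For any code and any $\cE\subseteq\cM$,
\begin{equation}
I(X^n;Y_\bG^n\mid W_\cE,\bG^n)\le I(X^n;Y_\bH^n\mid W_\cE,\bH^n)+n\eta.
\end{equation}
Here $\eta=\log\log(4+P)+O(1)$, and the $O(1)$ term depends only on $M$, $N$ and the two laws.
\end{claim}

\begin{lemma}
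\label{lem:corr}
[{\it Correlation Lemma}] For $j=1,\ldots,M$,
\begin{equation}
H\big(W_{\cM_{\le j}}\mid Y_{V_j}^n,\Phi^n\big)\le n(\gamma+\epsilon_n),
\end{equation}
where $\gamma=M\log(1+Q)$ under Rayleigh fading, and $\gamma=M\log(1+Q)+2K\eta$ in general.
\end{lemma}

\begin{proof}
Put $j'=j$ if $j<M$, and $j'=Q$ if $j=M$. Consider a fictitious receiver $\hat Y=\hat\bH X+\hat Z$ with $j'$ antennas and Rayleigh fading. Every message of level at most $j$ is requested by some receiver $k$ with $N_k\le j'$. Fix such a $k$, and let $\cE_k$ be the set of messages it requests.

Under Rayleigh fading, the first $N_k$ antennas of $\hat Y$ and their channel have the same joint law with the messages as $(Y_k^n,\bH_k^n)$. By Fano's inequality, $H(W_{\cE_k}|\hat Y^n,\hat\bH^n)\le n\epsilon_n$.

For a general law, note that every output $Y$ satisfies
\[
I(W_{\cE_k};Y^n)=I(X^n;Y^n)-I(X^n;Y^n\mid W_{\cE_k}),
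\]
with its channel in the conditioning. We use Claim~\ref{claim:laws} once in each direction to compare ${\sf Rx}_k$ with the first $N_k$ antennas of $\hat Y$. This gives $H(W_{\cE_k}|\hat Y^n,\hat\bH^n)\le n(2\eta+\epsilon_n)$.

Summing over $k$, we obtain in both cases
\begin{equation}
\label{eq:fano}
H(W_{\cM_{\le j}}\mid\hat Y^n,\hat\bH^n)\le n\big(\gamma-M\log(1+Q)+\epsilon_n\big).
\end{equation}

The column space of $\hat\bH^\dagger$ is a uniformly distributed subspace of dimension $j$. We couple $\hat\bH$ with $\Phi$ so that this subspace is $V_j$. Then $\hat\bH\tilde X$ is a function of $Y_{V_j}$ and the channels. With $\hat\bH^n$ and $\Phi^n$ in the conditioning,
\begin{align}
I(W_\cM;\hat Y^n\mid Y_{V_j}^n)&\overset{(a)}\le h\big((\hat Z-\hat\bH\tilde Z)^n\big)-h(\hat Z^n)\nonumber\\
&=n\E\log\det(I+\hat\bH\hat\bH^\dagger)\nonumber\\
&\overset{(b)}\le nM\log(1+Q),
\label{eq:excess}
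\end{align}
where $(a)$ follows by subtracting $\hat\bH\tilde X$ from $\hat Y$ and dropping $Y_{V_j}^n$ from the conditioning; and $(b)$ is Jensen's inequality, since $\hat\bH\hat\bH^\dagger$ has $j$ nonzero eigenvalues whose average has mean $j'M/j\le Q$.

Given $\Phi^n$, the matrices $\hat\bH^n$ are independent of the messages and of $Y_{V_j}^n$. The equivocation in the lemma is therefore at most the sum of the left sides of \eqref{eq:fano} and \eqref{eq:excess}.
\end{proof}

\subsection{Deriving the Outer-bounds}

Write $T(j)=T_\emptyset(j)$ and $\gamma_n=\gamma+\epsilon_n$. The schedule of the code is
\begin{equation}
\tau_j=T(j-1)-T(j),\qquad j=1,\ldots,M.
\end{equation}
By Lemma~\ref{lem:leak}(i), $\tau_j\ge0$. Since $\E|\phi_1^\dagger X[t]|^2=\E\|X[t]\|^2/M$, the power constraint gives
\begin{equation}
\sum_{j=1}^M\tau_j=T(0)\le\log(1+P).
\end{equation}
For $j<M$, we have
\[
T(j)-T_\cE(j)=\tfrac1nI\big(W_\cE;(\phi_{j+1}^\dagger\tilde X)^n\mid Y_{V_j}^n,\Phi^n\big).
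\]
By Lemma~\ref{lem:corr}, it follows that for all $j$,
\begin{equation}
\label{eq:slope}
T(j)-\gamma_n\le T_\cE(j)\le T(j)\quad\text{if }\cE\subseteq\cM_{\le j}.
\end{equation}
In words, revealing messages of level at most $j$ hardly changes the slope at $j$. This is why one schedule serves all subsets of messages.

Fix $\cS\subseteq\cM$. For $i=1,\ldots,M+1$, let $\cB_i=\cA(\cS_{\ge i})$. These sets decrease with $i$, and $\cB_{M+1}=\emptyset$. Let $J_i$ and $T_i$ stand for $J_\cE$ and $T_\cE$ with $\cE=\cS_{<i}$. Define
\begin{equation}
\Omega_i(j)=J_i(j,\emptyset)-J_i(j,\cB_i)-\min\{j,|\cB_i|\}\,T(j).
\end{equation}
Then
\begin{equation}
\label{eq:ends}
\Omega_1(0)=0,\qquad\Omega_{M+1}(M)=0.
\end{equation}
We go from the first of these to the second by alternating two steps, for $j=1,\ldots,M$.

\noindent$\bullet$ {\bf Step~I: adding a receive antenna.} We show that
\begin{equation}
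\label{eq:stepI}
\Omega_j(j)-\Omega_j(j-1)\le\tau_j\,r_j(\cS)+M\kappa.
\end{equation}
Let $c=|\cB_j|$, so that $r_j(\cS)=\min\{j,c\}$. If $c\ge j$, the subspaces $V_j(\cB_j)$ and $V_{j-1}(\cB_j)$ are zero. The left side of \eqref{eq:stepI} then equals
\[
T_j(j-1)-jT(j)+(j-1)T(j-1),
\]
which is at most $j\tau_j$ by \eqref{eq:slope}. If $c\le j-1$, it equals
\[
T_j(j-1)-\big[J_j(j,\cB_j)-J_j(j-1,\cB_j)\big]+c\tau_j,
\]
which is at most $c\kappa+c\tau_j$ by Lemma~\ref{lem:leak}(ii).

\noindent$\bullet$ {\bf Step~II: revealing the messages of level $j$.} Let $\delta_j=\min\{j,|\cB_j|\}-\min\{j,|\cB_{j+1}|\}$. We have
\begin{align}
&\Omega_j(j)-\Omega_{j+1}(j)\nonumber\\
&\overset{(a)}=\tfrac1nI\big(W_{\cS_{=j}};Y_{V_j}^n\mid W_{\cS_{<j}},\Phi^n\big)\nonumber\\
&\qquad+J_{j+1}(j,\cB_{j+1})-J_j(j,\cB_j)-\delta_jT(j)\nonumber\\
&\overset{(b)}\ge R(\cS_{=j})-\gamma_n\nonumber\\
&\qquad+J_{j+1}(j,\cB_{j+1})-J_{j+1}(j,\cB_j)-\delta_jT(j)\nonumber\\
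&\overset{(c)}\ge R(\cS_{=j})-\gamma_n+\delta_j\big(T_{j+1}(j)-M\kappa-T(j)\big)\nonumber\\
&\overset{(d)}\ge R(\cS_{=j})-\gamma_n-\delta_j(\gamma_n+M\kappa),
\label{eq:stepII}
\end{align}
where $(a)$ follows from the definitions of $\Omega_j$ and $J_j$; $(b)$ follows from Lemma~\ref{lem:corr} and Claim~\ref{claim:null} below; $(c)$ is Lemma~\ref{lem:leak}(iii); and $(d)$ follows from \eqref{eq:slope}.

\begin{claim}
\label{claim:null}
$J_j(j,\cB_j)=J_{j+1}(j,\cB_j)$.
\end{claim}

\begin{proof}
The projection onto $V_j(\cB_j)$ involves only antennas outside $\cB_j$. By \eqref{eq:enc}, their inputs are functions of messages outside $\cS_{\ge j}$. Hence $W_{\cS_{=j}}$ is independent of this projection, $W_{\cS_{<j}}$ and $\Phi^n$ taken together. Conditioning on it does not change the entropy.
\end{proof}

We now sum over $j$. By \eqref{eq:ends}, the left sides of \eqref{eq:stepI} and \eqref{eq:stepII} have the same sum. Moreover, $\sum_j\delta_j\le\sum_j(|\cB_j|-|\cB_{j+1}|)\le M$. We obtain
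\begin{equation}
R(\cS)\le\sum_{j=1}^M\tau_j\,r_j(\cS)+2M(\gamma_n+M\kappa).
\end{equation}
The schedule does not depend on $\cS$, and it lies in a compact set. Letting $n\to\infty$ along a subsequence on which it converges gives \eqref{eq:cuts}. By the same compactness, \eqref{eq:cuts} extends to the closure of the set of achievable tuples. Under Rayleigh fading,
\[
2M(\gamma+M\kappa)=2M^2\log\big(2M(1+Q)\big)\le4M^2\log(2Q).
\]
For a general law, the additional term is $4MK\eta$.

It remains to deduce \eqref{eq:member}. For a nondecreasing submodular set function $\rho$ with $\rho(\emptyset)=0$, let $\cP(\rho)=\{d\ge0:d(\cS)\le\rho(\cS)\text{ for all }\cS\}$. We use two standard facts~\cite{Edmonds}, \cite[Ch.~44]{Schrijver}. The first is that $\cP(\rho+\rho')=\cP(\rho)+\cP(\rho')$ for any two such functions. The second is that the vertices of $\cP(\rho)$ are integral when $\rho$ is integer-valued. Each $r_j$ is a truncated coverage function, so both facts apply to it.

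Let $R'_m=(R_m-\Delta)^+$. Given $\cS$, apply \eqref{eq:cuts} to $\{m\in\cS:R_m>\Delta\}$ if this set is nonempty. By monotonicity of $r_j$, we get $R'(\cS)\le\sum_j\tau_jr_j(\cS)$, and this is trivial if the set is empty. Hence $R'\in\sum_j\tau_j\cP_j$. Since $\cD$ is convex and contains the origin, $\sum_j\tau_j\cP_j\subseteq\log(1+P)\,\cD$. This completes the proof of Theorem~\ref{THM:Outer}.

\section{Achievability}
\label{Sec:Ach}

We now prove Theorem~\ref{THM:Inner}. The scheme is the usual one~\cite{HJSV,VV1}. By time-sharing, it is enough to achieve $(\log(1+P)-\beta)^+d$ for each vertex $d$ of each $\cP_j$.

Such a vertex is integral, and it satisfies $d(\cS)\le|\cA(\cS)|$ for all $\cS$. By Hall's theorem, we can give each message $m$ a set of $d_m$ antennas from $\cA_m$, with no antenna given to two messages. We split $W_m$ into $d_m$ streams and send each stream from its own antenna, using a Gaussian code of power $P$. The other antennas are silent.

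There are at most $j$ streams. Since $r_j(\{m\})=0$ when $\ell_m<j$, every receiver that requests an active message has at least $j$ antennas. To decode the stream of antenna $a$, such a receiver projects its signal onto a unit vector $u$ that is orthogonal to the other active columns of its channel matrix and is a function of those columns. The result is an interference-free scalar channel with gain $g=u^\dagger h_a$, where $h_a$ is column $a$. It supports the rate $\E\log(1+P|g|^2)$.

\noindent$\bullet$ {\bf Rayleigh fading:} Here $g\sim\mathcal{CN}(0,1)$ and $\E\log|g|^2>-1$. Since $x\mapsto\log(1+P2^x)$ is convex and increasing,
\[
\E\log(1+P|g|^2)\ge\log(1+P/2)\ge\log(1+P)-1.
\]

\noindent$\bullet$ {\bf General fading:} Some coordinate of $u$ has squared modulus at least $1/Q$. By non-degeneracy, $g$ has a density bounded by $QB$, so $\Pr[|g|^2\le x]\le\pi QBx$. Therefore
\begin{align}
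&\E\log(1+P|g|^2)\nonumber\\
&\quad\ge\log(1+P)+\E\log\min\{1,|g|^2\}\nonumber\\
&\quad\ge\log(1+P)-\int_0^\infty\min\{1,\pi QB2^{-y}\}\,dy\nonumber\\
&\quad\ge\log(1+P)-\beta.
\end{align}

In both cases, a random Gaussian code of any smaller rate is decodable at all the receivers that request it. This proves Theorem~\ref{THM:Inner}.

\section{Conclusion}
\label{Sec:Conclusion}

We found the DoF region of every fully connected single-hop MIMO network with no CSIT, including the $K$-user interference channel with arbitrary antenna numbers. Time-sharing with receive zero-forcing is DoF-optimal, and under Rayleigh fading it is within a constant gap of the capacity region. The converse extracts a schedule from an arbitrary code by means of a Correlation Lemma and a Conditional Entropy Leakage Lemma. We have not tried to minimize the gap, and we do not know whether the $\log\log P$ term is needed for other fading laws. Links whose strengths scale differently with $P$, and fading laws that are not non-degenerate, are outside the scope of our results.

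\appendices

\section{Proof of Claim~\ref{claim:laws}}

The argument adapts that of~\cite{DJ1}. The letter $C$ denotes constants that depend only on $M$, $N$ and the two laws. We take $\bG^n$ and $\bH^n$ independent, and we write $D=(W_\cE,\bG^n)$.

Let $U[t]$ be $\bG[t]X[t]$ with its real and imaginary parts rounded to the nearest integers. Each coordinate of $Y_\bG[t]-U[t]$ has second moment at most $3/2$. Hence
\begin{align}
\label{eq:round}
I(X^n;Y_\bG^n\mid D)&\le H(U^n\mid D)+I(X^n;Y_\bG^n\mid U^n,D)\nonumber\\
&\le H(U^n\mid D)+nN\log\tfrac32.
\end{align}

Given $D$, the sequence $U^n$ takes finitely many values. For each such value $u$, draw a sequence $\psi(u)$ from the conditional law of $X^n$ given $(D,U^n=u)$. These draws are independent of each other and of $U^n$, given $D$. We may take $X^n=\psi(U^n)$, since this leaves the joint law of $(D,U^n,X^n)$ unchanged. The output $Y_\bH^n$ depends on $(D,\psi,U^n)$ only through $X^n$, so
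\begin{align}
\label{eq:func}
&I(X^n;Y_\bH^n\mid W_\cE,\bH^n)\ge I(U^n;Y_\bH^n\mid D,\psi,\bH^n)\nonumber\\
&\quad=H(U^n\mid D)-H(U^n\mid Y_\bH^n,D,\psi,\bH^n).
\end{align}
By \eqref{eq:round} and \eqref{eq:func}, it suffices to bound the last entropy by $n(\log\log(4+P)+C)$.

For $v\in\mathbb{Z}[i]^N$, let $\omega(v)=(1+\|v\|^2/(1+P))^{-1}$. For each possible value $u$ of $U^n$, let
\[
q(u)=\prod_{t=1}^n\omega(u[t])\exp\big(-\|Y_\bH[t]-\bH[t]\psi_t(u)\|^2\big).
\]
Gibbs' inequality gives
\begin{equation}
\label{eq:gibbs}
H(U^n\mid Y_\bH^n,D,\psi,\bH^n)\le\E\log\frac1{q(U^n)}+\E\log\sum_uq(u).
\end{equation}
The first term equals $nN\log e+\sum_t\E\log(1/\omega(U[t]))$. It is at most $nC$ by Jensen's inequality, because $\frac1n\sum_t\E\|U[t]\|^2\le C(1+P)$.

For the second term, fix $D$, $\psi$, $U^n$ and $u$, and let $x_t=\psi_t(U^n)-\psi_t(u)$. If $x_t\ne0$, one of its coordinates has squared modulus at least $\|x_t\|^2/M$. Given the other columns, the corresponding column of $\bH[t]$ has a density bounded by $B^N$. So $\bH[t]x_t$ has a density bounded by $(MB/\|x_t\|^2)^N$. Averaging over $\bH[t]$ and the noise $Z[t]$, we get
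\begin{align}
\E\,e^{-\|\bH[t]x_t+Z[t]\|^2}&\le\min\Big\{1,\Big(\frac{\pi MB}{\|x_t\|^2}\Big)^N\Big\}\nonumber\\
&\le\frac{C(1+\|\bG[t]\|)^{2N}}{(1+\|u[t]-U[t]\|)^{2N}},
\label{eq:ball}
\end{align}
where the last step uses $\|u[t]-U[t]\|\le\|\bG[t]\|\,\|x_t\|+\sqrt{2N}$. The bound \eqref{eq:ball} also holds when $x_t=0$.

For any $v_0\in\mathbb{Z}[i]^N$, we have
\begin{align}
\sum_v\frac{\omega(v)}{(1+\|v-v_0\|)^{2N}}&\overset{(a)}\le2\sum_v\frac{\omega(v)}{(1+\|v\|)^{2N}}\nonumber\\
&\overset{(b)}\le C\log(4+P),
\label{eq:lattice}
\end{align}
where $(a)$ follows by splitting the sum according to whether $\|v-v_0\|\le\|v\|$, and using that $\omega(v)$ decreases with $\|v\|$; and $(b)$ holds because the shell $2^{s}\le1+\|v\|<2^{s+1}$ contributes at most $C\min\{1,(1+P)4^{-s}\}$.

The pairs $(\bH[t],Z[t])$ are independent over time. We extend the sum over $u$ to all lattice sequences and apply \eqref{eq:ball} and \eqref{eq:lattice}, which gives
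\[
\E\Big[\sum_uq(u)\,\Big|\,D,\psi,U^n\Big]\le\prod_{t=1}^nC(1+\|\bG[t]\|)^{2N}\log(4+P).
\]
By Jensen's inequality and $\E\log(1+\|\bG\|)<\infty$, the second term of \eqref{eq:gibbs} is at most $n(\log\log(4+P)+C)$. This proves the claim.

\end{document}
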